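\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{On binary operations and the obstructions to chiral quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

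\begin{document}

\begin{abstract}
We give a short proof of the theorem of Butson and Nair that quantizations of a vertex
Poisson algebra, or of a unital-projective coisson algebra on an affine curve, are governed
at each order by classical cohomology. The proof does not use the isomorphism between the
associated graded of the chiral operad and the classical operad. Only binary operations have
to be lifted, and for a vertex Poisson algebra this is done by integrating a polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic zero. When a flat family of associative algebras over
$\K[\![\hbar]\!]$ is commutative at $\hbar=0$, the commutator divided by $\hbar$ leaves a
Poisson bracket on the special fibre. In the same way a family of vertex algebras leaves a
vertex Poisson algebra, and a family of chiral algebras on a curve leaves a coisson algebra
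\cite{BD}. To \emph{quantize} such an algebra $R$ is to find a family with limit $R$.

Butson and Nair showed that each step in the construction of a quantization is governed by
the classical cohomology $H^\bullet_c(R)$. The purpose of this note is to give a simpler
proof of their main theorem:

\begin{theo}[{\cite[Theorems 1.1 and 7.26]{BN}}]\label{thm:intro}
Let $R$ be either an arbitrary vertex Poisson algebra, or a coisson algebra on a smooth
affine curve with unital-projective underlying D-module. For $m\geq1$, every quantization
$\bar\mu$ of $R$ modulo $\hbar^m$ has a canonical class
\[
[\Obs(\bar\mu)]\in H^2_c(R),
\]
which is zero exactly when $\bar\mu$ extends to a quantization modulo $\hbar^{m+1}$. In that
case $H^1_c(R)$ acts simply transitively on the isomorphism classes of extensions.
\end{theo}

The two sides of the theorem are linked by the \emph{symbol map}
$\gr P^{\ch}\hookrightarrow P^c$ of Beilinson--Drinfeld, which takes a chiral operation to
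its leading term. It is through this map that one defines the classical limit of a family.
The substantial step in \cite{BN} is to prove that it is surjective in every arity.

We observe that this step can be avoided. The obstruction has three inputs and the equation
saying that it is closed has four, but both arise on the chiral side, so neither ever needs
to be lifted. Only the correction term passes from the classical side to the chiral side, and
it has two inputs. In the vertex case a correction consists of a product $u$ and a
$\lambda$-bracket $b_\lambda$, and it is lifted by
\[
I_\lambda=u+\int_0^\lambda b_\nu\,d\nu .
\]
On an affine curve one divides repeatedly by the equation of the diagonal instead. The rest
of the proof is one computation in a graded Lie algebra.

\subsection{Relation to previous work}

Quantization of vertex Poisson algebras was formulated by Li \cite{Li}, and that of coisson
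algebras in \cite{BD}. The graded Lie algebras used below appear in the work of Tamarkin
\cite{Tam}, Yanagida \cite{Yan}, and Bakalov--De Sole--Heluani--Kac \cite{BDSHK19}.

The proof in \cite{BN} has three parts. The isomorphism $\gr P^{\ch}\cong P^c$ is obtained
from the vanishing of $\Ext^1$ groups on all powers of the curve, using D-module duality
(Theorem 7.13). The filtration is then split, so as to trivialize the Rees operad as a module
(Proposition 7.15). Finally, an obstruction theory is set up for Lie brackets that themselves
depend on $\hbar$ (Theorem 6.14). For a general $\K[\partial]$-module, the first part can be
supplied by the main theorem of \cite{BDSHK20}, which inverts the symbol map by means of
residues and Fourier transforms attached to graphs. Independently, Khan
\cite[Proposition 2.5]{Khan} gives an obstruction theory for algebras of differential
polynomials, with values in variational Poisson cohomology. He too reads the obstruction from
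a symbol of the Jacobiator, and his argument rests on the chiral
Hochschild--Kostant--Rosenberg theorem of \cite{BDSK}.

We use none of these results. Besides the basic formalism of operads and D-modules, we quote
only the construction of the symbol map, recalled in Proposition \ref{prop:symbol}. This is
also the point from which \cite[Theorem 7.13]{BN} and \cite{BDSHK20} start. It holds for
every D-module, including some for which Theorem \ref{thm:intro} is false.

The individual tools are not new. Integrated $\lambda$-brackets come from De Sole--Kac
\cite{DSK}, and their relation to binary chiral operations from \cite[\S6]{BDSHK19}. Lifting
for projective D-modules goes back to \cite[3.2.5]{BD}. The obstruction calculus is that of
Gerstenhaber \cite{Ger} and Nijenhuis--Richardson \cite{NR}, as it is in \cite{BN}. That a
comparison of deformation problems needs only injectivity in degree two is familiar from
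Goldman--Millson \cite{GM}. Our contribution is to apply this principle to the symbol map,
which reduces the theorem to two elementary lemmas on binary operations.

\subsection{Outline}

Section \ref{sec:prelim} fixes the definitions. In Section \ref{sec:lift} we lift binary
operations, and in Section \ref{sec:quant} we prove Theorem \ref{thm:intro}, restated there
as Theorem \ref{thm:main}. Section \ref{sec:example} shows that the lifting step cannot be
omitted.

\section{Operadic preliminaries}\label{sec:prelim}

\subsection{The graded Lie algebra of an operad}

For a linear operad $Q$ and $k\geq0$, let $\g^k_Q\subset Q(k+1)$ be the subspace on which
$\Ss_{k+1}$ acts by the sign character. For $x\in\g_Q^k$ and $y\in\g_Q^l$, put
\[
x\star y=\frac{1}{k!\,(l+1)!}\sum_{\tau\in\Ss_{k+l+1}}\sgn(\tau)\,(x\circ_1y)^\tau,
\qquad [x,y]=x\star y-(-1)^{kl}\,y\star x .
\]
This is the Nijenhuis--Richardson bracket. It makes $\g_Q$ a graded Lie algebra, functorially
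in $Q$; see \cite{Tam} or \cite[\S3]{BDSHK19}. In \cite{BN} it is denoted $\g_{\Lie,Q}$. A
Lie algebra structure in $Q$ is an element $x\in\g^1_Q$ with $[x,x]=0$. For $a\in\g_Q^0=Q(1)$
and $x\in\g_Q^1$ we have
\begin{equation}\label{eq:unary}
[a,x]=a\circ x-x\circ_1a-x\circ_2a .
\end{equation}

\subsection{Operations of the chiral and classical kind}

Let $X$ be a smooth curve with canonical bundle $\Omega$, and let $R$ be a right
$\D_X$-module. Write $\Delta:X\to X^n$ for the small diagonal, and $j$ for the inclusion in
$X^n$ of the locus of pairwise distinct points. The spaces of chiral, $*$- and $!$-operations
on $R$ are
\begin{gather*}
P^{\ch}(n)=\Hom_{\D_{X^n}}(j_*j^*R^{\boxtimes n},\Delta_*R),\qquad
P^*(n)=\Hom_{\D_{X^n}}(R^{\boxtimes n},\Delta_*R),\\
P^!(n)=\Hom_{\D_X}(R^{\otimes^!n},R).
\end{gather*}
The classical operad \cite[1.4.27]{BD} is graded, with components
\[
P^c(n)^{\langle p\rangle}=\bigoplus_{\{S_0,\dots,S_p\}}
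\Hom_{\D_{X^{p+1}}}\big(\boxtimes_{i=0}^pR^{\otimes^!S_i},\Delta_*R\big)\otimes
\bigotimes_{i=0}^p\Lie(S_i).
\]
The sum runs over partitions of $\{1,\dots,n\}$ into $p+1$ nonempty blocks. In particular
$P^c(1)=P^{\ch}(1)=\End(R)$, and $P^c(2)$ is the sum of
\[
P^c(2)^{\langle0\rangle}=P^!(2)\otimes\Lie(2)\qquad\text{and}\qquad
P^c(2)^{\langle1\rangle}=P^*(2).
\]

In the \emph{vertex setting}, $R$ is a $\K[\partial]$-module, viewed as a weakly translation
equivariant D-module on $\A^1$, and the same symbols denote the spaces of translation
invariant operations \cite[Appendix A]{BDSHK19}.

\begin{defn}
Put $C^\bullet=\g_{P^c}$. A \emph{coisson} structure on $R$, or in the vertex setting a
\emph{vertex Poisson} structure, is an element $\varphi\in C^1$ with $[\varphi,\varphi]=0$.
Its \emph{classical cohomology} $H^\bullet_c(R)$ is the cohomology of $C^\bullet$ for the
differential $d=[\varphi,\cdot\,]$.
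\end{defn}

The two components of $\varphi$ are the usual product and bracket; see \cite[1.4.28]{BD} and
\cite[Theorem 10.7]{BDSHK19}. As in \cite[\S7.3]{BN}, a cochain of degree $k$ has $k+1$
inputs, and units are not part of the structure being deformed.

\subsection{The symbol map}

The special filtration $0=W_{-1}\subset W_0\subset\dots\subset W_{n-1}$ of
$j_*j^*R^{\boxtimes n}$ counts polar divisors: $W_r$ is spanned by the sections with poles
along at most $r$ of the diagonals $x_i=x_k$. Let $F_pP^{\ch}(n)$ consist of the operations
that vanish on $W_{n-2-p}$. Thus $F_{-1}P^{\ch}(n)=0$, and $F_pP^{\ch}(n)=P^{\ch}(n)$ for
$p\geq n-1$.

An element $x\in F_pP^{\ch}(n)$ induces a map on $W_{n-1-p}/W_{n-2-p}$. The components of
this map along the diagonals of dimension $p+1$ form a classical operation $\sigma_p(x)$, the
\emph{symbol} of $x$. In arity one $\sigma_0$ is the identity, and in arity two $\sigma_1$ is
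restriction to $R\boxtimes R$.

\begin{prop}[{\cite[3.2.4--3.2.5]{BD}; \cite[Proposition 8.1, Theorem 10.12]{BDSHK19}}]
\label{prop:symbol}
For any $R$, in either setting, the map
$\sigma_p:F_pP^{\ch}(n)\to P^c(n)^{\langle p\rangle}$ is $\Ss_n$-equivariant with kernel
$F_{p-1}P^{\ch}(n)$. If $x\in F_pP^{\ch}$ and $y\in F_qP^{\ch}$, then
\[
x\circ_iy\in F_{p+q}P^{\ch}\qquad\text{and}\qquad
\sigma_{p+q}(x\circ_iy)=\sigma_p(x)\circ_i\sigma_q(y).
\]
\end{prop}

We index the filtration as in \cite{BN}; the cited sources use the decreasing index $n-1-p$.
Note that nothing is asserted about the image of $\sigma_p$.

\section{Lifting binary operations}\label{sec:lift}

\subsection{Operations of the vertex kind}

Let $R$ be a $\K[\partial]$-module, and let $\partial_1,\partial_2$ be the actions of
$\partial$ on the two factors of $R\otimes R$. Put $t=z_2-z_1$, $\lambda_1=\lambda$ and
$\lambda_2=-\lambda-\partial$. In coordinates \cite[(6.11)--(6.12)]{BDSHK19}, a binary chiral
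operation is a linear map $\xi:R\otimes R\otimes\K[t^{\pm1}]\to R[\lambda]$ satisfying
\[
\xi(v\otimes tf)=\partial_\lambda\,\xi(v\otimes f),\qquad
\xi(v\otimes\partial_{z_i}f)=\xi(\partial_iv\otimes f)+\lambda_i\,\xi(v\otimes f)
\quad(i=1,2).
\]

Let $E$ be the space of linear maps $Y:R\otimes R\to R[\lambda]$ with
$Y\circ(\partial_1+\partial_2)=\partial\circ Y$. It is preserved by $\partial_\lambda$, by
$\int_0^\lambda$, and by the operator
\[
TY=Y\circ\partial_1+\lambda Y,\qquad\text{which satisfies}\qquad[\partial_\lambda,T]=1 .
\]
Write $\xi_k=\xi(\,\cdot\otimes t^k)$. The sum of the conditions for $i=1$ and $i=2$ says
that $\xi_k\in E$. Hence a binary chiral operation is the same as a sequence
$(\xi_k)_{k\in\mathbb Z}$ in $E$ with
\begin{equation}\label{eq:seq}
\partial_\lambda\xi_k=\xi_{k+1},\qquad T\xi_k=-k\,\xi_{k-1}.
\end{equation}
In these terms $P^*(2)=\ker T$ and $P^!(2)=\ker\partial_\lambda$. The symbols are
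$\sigma_1(\xi)=\xi_0$ and, when $\xi_0=0$, $\sigma_0(\xi)=\xi_{-1}$, for a suitable generator
of the line $\Lie(2)$.

\begin{lemma}\label{lem:vertex}
For every $\K[\partial]$-module $R$, the maps $\sigma_0$ and $\sigma_1$ are surjective in
arity two.
\end{lemma}

\begin{proof}
Given $u\in\ker\partial_\lambda$ and $b\in\ker T$, put $I=u+\int_0^\lambda b\in E$ and
\[
\xi_k=\partial_\lambda^k\,b,\qquad \xi_{-1-k}=\frac{1}{k!}\,T^kI\qquad(k\geq0).
\]
By construction, the first relation in \eqref{eq:seq} holds for $k\geq-1$ and the second for
$k\leq0$. The others follow from $[\partial_\lambda,T]=1$ and $Tb=0$, which give
\[
\partial_\lambda T^kI=kT^{k-1}I,\qquad
T\partial_\lambda^kb=-k\,\partial_\lambda^{k-1}b\qquad(k\geq1).
\]
So $\xi$ is a chiral operation with $\sigma_1(\xi)=b$, and $\sigma_0(\xi)=u$ if $b=0$.
\end{proof}

\subsection{Operations on an affine curve}

Let $X$ be affine. In \cite[Definition 7.12]{BN}, a D-module is called
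\emph{unital-projective} if it has the form $\Omega\oplus M$, where $M$ is a countable direct
sum of locally projective D-modules of finite rank. We need only that such an $M$ is
projective.\footnote{This is standard. If $M'$ is coherent and locally projective, then the
modules $\Ext^i_{\D(X)}(M',\D(X))$ vanish for $i>0$, because they commute with localization.
As $\D(X)$ is noetherian of finite global dimension, $M'$ is projective.}

\begin{lemma}\label{lem:curve}
Let $X$ be affine and $R=\Omega\oplus M$, with $M$ a projective $\D_X$-module. Then
$\sigma_0$ and $\sigma_1$ are surjective in arity two.
\end{lemma}

\begin{proof}
The cokernel of $R\boxtimes R\to j_*j^*(R\boxtimes R)$ is $\Delta_*(R\otimes^!R)$, and
$\Delta_*$ is fully faithful. So $\sigma_0$ is bijective, for any $R$.

For $\sigma_1$, put $N=\Delta_*R$. We must extend a given map $b:R\boxtimes R\to N$ to
$j_*j^*(R\boxtimes R)$. In a local coordinate $z$ on $X$ we have
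$N=\bigoplus_{k\geq0}R\,\partial_{z_2}^k$, with
\[
(r\,\partial_{z_2}^k)\cdot\partial_{z_2}=r\,\partial_{z_2}^{k+1},\qquad
(r\,\partial_{z_2}^k)\cdot(z_2-z_1)=k\,r\,\partial_{z_2}^{k-1}.
\]
Thus $\partial_{z_2}$ acts injectively on $N$, and $N\cdot J=N$, where $J\subset\OO=\OO_{X^2}$
is the invertible ideal of the diagonal.

The sections $r\boxtimes dz$ generate $R\boxtimes\Omega$ locally and are killed by
$\partial_{z_2}$. Hence $b$ vanishes on $R\boxtimes\Omega$, and by symmetry on
$\Omega\boxtimes R$. On these summands we extend it by zero.

The remaining summand $M\boxtimes M$ is a direct summand of a free $\D_{X^2}$-module. Since
$j_*j^*$ commutes with direct sums, it is enough to extend a map $\D_{X^2}\to N$ to
\[
j_*j^*\D_{X^2}=\Big(\bigcup_{k\geq0}J^{-k}\Big)\otimes_{\OO}\D_{X^2}.
\]
Equivalently, we must extend an $\OO$-linear map $\OO\to N$ to $\bigcup_kJ^{-k}$. The
restriction map $\Hom_\OO(J^{-k-1},N)\to\Hom_\OO(J^{-k},N)$ is obtained by taking global
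sections of $N\otimes J^{k+1}\to N\otimes J^k$. It is surjective, because $N\cdot J=N$ and
$X^2$ is affine. We can therefore extend one order of pole at a time.
\end{proof}

\section{Quantizations via the symbol map}\label{sec:quant}

Throughout this section, $(R,\varphi)$ is as in Theorem \ref{thm:intro}.

\subsection{The Rees Lie algebra}

Consider the Rees operad and its graded Lie algebra,
\[
P_\hbar=\bigoplus_{p\geq0}\hbar^pF_pP^{\ch}\subset P^{\ch}[\hbar],\qquad L=\g_{P_\hbar}.
\]
Multiplication by $\hbar$ is injective on $L$, and $L^0=\End(R)[\hbar]$. Define
\[
\sigma:L\to C,\qquad \sigma\Big(\sum_p\hbar^px_p\Big)=\sum_p\sigma_p(x_p).
\]

\begin{lemma}\label{lem:rees}
The map $\sigma$ is a homomorphism of graded Lie algebras with kernel $\hbar L$. It is
surjective in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:symbol}, the same formula defines a map of operads $P_\hbar\to P^c$.
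It kills $\sum\hbar^px_p$ exactly when $x_p\in F_{p-1}P^{\ch}$ for all $p$, which gives the
kernel. Surjectivity in degree $0$ is clear. An element of $C^1$ has a preimage in
$P_\hbar(2)$ by Lemma \ref{lem:vertex} or \ref{lem:curve}, and the skew-symmetric part of that
preimage is a preimage in $L^1$.
\end{proof}

\begin{defn}[{\cite[\S7.3]{BN}}]
A \emph{quantization of $R$ modulo $\hbar^m$} is a Lie algebra structure in
$P_\hbar/\hbar^mP_\hbar$ with symbol $\varphi$. In other words, it is the class
$\bar\mu\in L^1/\hbar^mL^1$ of an element $\mu\in L^1$ such that
\[
\sigma(\mu)=\varphi,\qquad[\mu,\mu]\in\hbar^mL^2 .
\]
Isomorphisms are the elements $g\in1+\hbar L^0$, taken modulo $\hbar^m$ and acting by
$\bar\mu\mapsto g\circ\bar\mu\circ(g^{-1},g^{-1})$. An \emph{extension} of $\bar\mu$ is a
quantization modulo $\hbar^{m+1}$ that reduces to $\bar\mu$. An \emph{isomorphism of
extensions} is an isomorphism that reduces to the identity modulo $\hbar^m$.
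\end{defn}

\begin{rmk}
The truncation is taken in the Rees operad, so $\bar\mu$ records both the product and the
bracket divided by $\hbar$, each modulo $\hbar^m$. Also, every $g$ lifts from one order to
the next. Our groupoid of extensions is therefore equivalent to the fibre over $\bar\mu$ of
the truncation functor between groupoids of quantizations, which is the moduli space in
\cite[Theorem 7.26]{BN}.
\end{rmk}

\subsection{Extending by one order}

Let $\mu\in L^1$ represent a quantization $\bar\mu$ modulo $\hbar^m$, with $m\geq1$. There is
a unique $\theta\in L^2$ with $[\mu,\mu]=-2\hbar^m\theta$, and we set
\[
\Obs(\mu)=\sigma(\theta)\in C^2 .
\]

\begin{theo}\label{thm:main}
The cochain $\Obs(\mu)$ is closed, and its class $[\Obs(\bar\mu)]\in H^2_c(R)$ depends only
on $\bar\mu$. The rule $\mu+\hbar^mx\mapsto\sigma(x)$ induces a bijection
\begin{equation}\label{eq:bij}
\{\text{extensions of }\bar\mu\}/\text{isomorphism}\ \xrightarrow{\ \sim\ }\
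\{y\in C^1: dy=\Obs(\mu)\}/dC^0 .
\end{equation}
In particular, $\bar\mu$ extends if and only if $[\Obs(\bar\mu)]=0$, and the isomorphism
classes of extensions then form a torsor for $H^1_c(R)$.
\end{theo}

\begin{proof}
The Jacobi identity gives $[\mu,[\mu,\mu]]=0$. Cancelling $\hbar^m$ we get $[\mu,\theta]=0$,
and applying $\sigma$ we get $d\Obs(\mu)=0$.

The representatives of $\bar\mu$ are the elements $\nu=\mu+\hbar^mx$ with $x\in L^1$, and
\[
[\nu,\nu]=-2\hbar^m\big(\theta-[\mu,x]-\tfrac12\hbar^m[x,x]\big).
\]
Since $m\geq1$ and $\sigma$ kills $\hbar L$, it follows that
\begin{equation}\label{eq:change}
\Obs(\nu)=\Obs(\mu)-d\,\sigma(x).
\end{equation}
So the cohomology class does not depend on the representative.

Because $\ker\sigma=\hbar L$, we have $[\nu,\nu]\in\hbar^{m+1}L^2$ if and only if
$\Obs(\nu)=0$. The class of $\nu$ modulo $\hbar^{m+1}L^1$ amounts to the class of $x$ in
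$L^1/\hbar L^1$, and $\sigma$ identifies this quotient with $C^1$ by Lemma \ref{lem:rees}.
By \eqref{eq:change}, the extensions of $\bar\mu$ thus correspond bijectively to the
solutions $y=\sigma(x)\in C^1$ of $dy=\Obs(\mu)$.

An isomorphism of extensions has the form $1+\hbar^ma$ with $a\in\End(R)=C^0$. Modulo
$\hbar^{m+1}$ its inverse is $1-\hbar^ma$, so by \eqref{eq:unary} it sends $\nu$ to
$\nu+\hbar^m[a,\nu]$. This replaces $y$ by $y+[a,\varphi]=y-da$, which proves \eqref{eq:bij}.

The right side of \eqref{eq:bij} is nonempty exactly when $\Obs(\mu)$ is a coboundary, and
then $H^1_c(R)$ acts on it simply transitively by translation. On extensions, the class of a
cocycle $\sigma(w)$ acts by $\nu\mapsto\nu+\hbar^mw$, so the action does not depend on the
choice of $\mu$.
\end{proof}

\begin{rmk}
This is the same class as in \cite{BN}. There one fixes an isomorphism of
$\K[\hbar]$-modules $L\cong C[\hbar]$ lifting $\sigma$, takes the representative $\mu$ of
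degree less than $m$, and extracts the coefficient of $\hbar^m$ in $-\frac12[\mu,\mu]$. That
coefficient is $\Obs(\mu)$.
\end{rmk}

\section{An example}\label{sec:example}

The hypotheses on $R$ were used only to show that $\sigma(L^1)=C^1$. Theorem \ref{thm:main}
therefore holds for any coisson algebra with this property, on any smooth curve. Conversely,
take any D-module $R$ with $\varphi=0$, and let $m=1$ and $\mu=0$. Then \eqref{eq:bij} is the
map $\sigma:L^1/\hbar L^1\to C^1$. So the lifting of skew-symmetric binary operations is
necessary and sufficient for Theorem \ref{thm:main} to hold for all coisson structures on $R$.

The condition can fail. Let $\delta$ be the delta module at the origin of $\A^1$, and take
$R=\delta\otimes V$ with $V=\K^2$ and $\varphi=0$. Since $R\boxtimes R$ is supported on the
diagonal, $P^{\ch}(2)=0$, and there is exactly one quantization at each order. On the other
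hand $\delta\boxtimes\delta\cong\Delta_*\delta$, so $P^*(2)\cong\Hom(V\otimes V,V)$ and
$H^1_c(R)=C^1\neq0$. The extensions do not form a torsor for $H^1_c(R)$. By Lemma
\ref{lem:vertex}, this cannot happen for a vertex Poisson algebra.

\end{document}
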